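\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\R}{{\cal R}}
\newcommand{\HH}{{\cal H}}
\newcommand{\dd}{{\rm d}}
\newtheorem{result}{Result}

\begin{document}

\title{Lagrangian-independent limits on the redshift drift\\ in Palatini $f(\R)$ theories}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We derive limits on the redshift drift in Palatini $f(\R)$-cosmologies without choosing the function $f$ and without expanding in the redshift. The cosmographic constraints are put in closed form, and no finite number of them restricts the class of theories. Two constraints that do are then obtained. (i) For all theories free of gradient instabilities and with $f'\geq1$, the values of $H_0$ and $\Omega_{m,0}$ set a lower limit on the drift, which is optimal at every redshift. (ii) Whatever the sign of $f''$, and however often it changes, the linear matter transfer function is log-concave in $k^2$. The $k^4$ term of its logarithm obeys a sum rule of definite sign, which vanishes only for General Relativity. Under a mild condition on $f'$, nearly scale-independent growth up to a wavenumber $k$ then forces the averaged drift to agree with that of a $\Lambda$CDM model to order $H_0^2/k^2$, with explicit constants. Hence the limits known for particular families cannot be evaded by cancellations between different epochs.
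\end{abstract}

\section{Introduction}
\label{intro}

The acceleration of the cosmic expansion may signal a departure from General Relativity (GR) at low curvature. A simple way to model such a departure is to take as gravitational Lagrangian a nonlinear function of the curvature scalar \cite{Sotiriou2010}. In the Palatini formalism the connection is varied independently of the metric, and the resulting $f(\R)$ theories alter the response of the geometry to matter without adding a propagating field \cite{Olmo2011}. Several of them yield the usual succession of cosmological eras \cite{Amarzguioui2006,Fay2007}.

A direct probe of the expansion history is the slow change in the redshift of a comoving source, the \emph{redshift drift} \cite{Sandage1962,Loeb1998}. Teppa Pannia, Perez Bergliaffa and Manske \cite{TPM} compared its cosmographic and dynamical Taylor series in Palatini gravity. At first order they found a relation among $q_0$, $\Omega_{m,0}$ and the derivatives of $f$, which they used to restrict the families $\R-\beta/\R^n$ and $\R+\alpha\ln\R-\beta$. Related studies of the deceleration parameter and of the drift can be found in \cite{Pires2010,DelVecchio2018,Lobo2020}, and reconstructions of $f$ from a fitted expansion history in \cite{Baghram2009,Capozziello2018}.

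The strongest cosmological limits come from the growth of structure. Dust acquires in these theories an effective squared sound speed $c_s^2$, of sign opposite to that of $f''$ \cite{Koivisto2006a}. As in unified dark matter models \cite{Sandvik2004}, perturbations oscillate if $c_s^2>0$ and grow rapidly if $c_s^2<0$. Fits of the power law family give $|n|$ of order $10^{-5}$--$10^{-6}$ at most \cite{Koivisto2006b,Li2007}, and estimates for several classes of models give $|\R f''/f'|\lesssim10^{-5}$--$10^{-4}$ today \cite{Tsujikawa2008}. These analyses rely on specified forms of $f$, or on the behaviour of the perturbations for a given sign of $f''$. They leave open whether a Lagrangian with abrupt features, or with alternating stages of damping and amplification, can change the expansion history and still preserve the power spectrum.

Our goal is to obtain constraints that hold for an arbitrary $f$. Result~\ref{res1} uses only background information, and gives the optimal lower limit on the drift for the stable theories. Result~\ref{res2} is an exact sum rule for the transfer function, in which different epochs cannot cancel. Result~\ref{res3} converts it into a limit on the departure of the drift from $\Lambda$CDM, with no assumption that $c_s^2$ is small, slowly varying or of one sign. The technique behind the sum rule is that of the trace formulae for vibrating strings \cite{KacKrein}, including strings with mass density of either sign \cite{EK2016,EK2023}. As far as we know, its use in this problem and the three results are new.

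Section~\ref{sec:drift} recalls the definition of the drift. Section~\ref{sec:Palatini} deals with the background dynamics, the cosmographic constraints and the first limit. The sum rule and its consequences, including those for the two families above, are the subject of Section~\ref{sec:growth}. We conclude in Section~\ref{sec:conclusion}.

\section{The redshift drift}
\label{sec:drift}

We work with a spatially flat FLRW metric with scale factor $a$, in units where $8\pi G$ and the speed of light equal one. A subscript $0$ denotes present values, $a_0=1$, and $x\equiv\ln(1+z)$. The drift of a source at redshift $z$ is \cite{Loeb1998}
\be
\label{drift}
\dot z=(1+z)H_0-H(z)\,.
\ee
For given $H_0$, a limit on $H(z)$ is therefore a limit on the drift. The comoving distance is $\chi=\int_0^z\dd z/H$. The deceleration and jerk parameters satisfy
\be
\label{qj}
1+q=\frac{\dd\ln H}{\dd x}\,,\qquad j=q+2q^2+\frac{\dd q}{\dd x}\,,
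\ee
and the cosmographic series reads $\dot z/H_0=-q_0z+\frac12(q_0^2-j_0)z^2+{\cal O}(z^3)$.\footnote{In flat $\Lambda$CDM, $1+q\propto(1+z)^3/H^2$, so that $\dd q/\dd x=(1+q)(1-2q)$ and $j=1$ identically. This corrects the value $j_0\simeq-0.44$ quoted in \cite{TPM}.}

\section{Palatini $f(\R)$-cosmologies}
\label{sec:Palatini}

\subsection{The Palatini formalism}
\label{sec:formalism}

Let $F\equiv\dd f/\dd\R$, $f''\equiv\dd F/\dd\R$ and $V\equiv F\R-f$. For dust of density $\rho$, the field equations and their trace are \cite{Olmo2011}
\be
\label{field}
F\R_{\mu\nu}-\tfrac12fg_{\mu\nu}=\rho\,u_\mu u_\nu\,,\qquad 2f-F\R=\rho\,,
\ee
where $\R_{\mu\nu}$ is the Ricci tensor of $\tilde g_{\mu\nu}=Fg_{\mu\nu}$. The trace equation implies
\be
\label{dtrace}
F\R=\rho+2V\,,\qquad \dd\rho=F\,\dd\R-\R\,\dd F=(F-\R f'')\,\dd\R\,.
\ee
On the background $\rho=\rho_0(1+z)^3$, with $\rho_0=3H_0^2\Omega_{m,0}$. We define
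\be
\label{eps}
r\equiv\frac{\rho}{F\R}\,,\qquad
\epsilon\equiv-\frac32\frac{\dd\ln F}{\dd\ln\rho}=\frac12\frac{\dd\ln F}{\dd\ln a}
=\frac{3r}{2}\,\frac{-\R f''}{F-\R f''}\,.
\ee
An expanding solution on a finite range $0\leq z\leq z_i$ will be called \emph{admissible} if $f$ is of class $C^2$ and, throughout this range,
\be
\label{adm}
F>0\,,\qquad F-\R f''>0\,,\qquad 1+\epsilon>0\,,\qquad V\geq0\,.
\ee
The first three conditions select the regular branch connected to GR. The last one states that the vacuum energy is not negative, and it gives $\R>0$ and $0<r\leq1$.

Equations~(\ref{field}) are Einstein's equations for $\tilde g_{\mu\nu}$ with a perfect fluid as the source, a known correspondence (see for instance \cite{Afonso2018}). The fluid has the same flow lines as the dust, and
\be
\tilde\rho+\tilde p=\frac{\rho}{F^2}\,,\qquad \tilde p=-\frac{V}{2F^2}\,.
\ee
From $\dd V=\R\,\dd F$ and Eq.~(\ref{dtrace}) we get $\dd\tilde p=\epsilon\,\dd\rho/(3F^2)$ and $\dd\tilde\rho=(1+\epsilon)\,\dd\rho/F^2$. The fluid is thus barotropic, with the sound speed found in \cite{Koivisto2006a},
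\be
\label{cs}
c_s^2=\frac{\epsilon}{3(1+\epsilon)}\,.
\ee
We call a solution \emph{stable} if $c_s^2\geq0$, that is, if $f''\leq0$.

Write $\phi\equiv\sqrt F$. The scale factor of $\tilde g_{\mu\nu}$ is $b=a\phi$. Its conformal expansion rate is $\HH=a\hat H$, with $\hat H\equiv(1+\epsilon)H$. The Friedmann equation $3\HH^2=b^2\tilde\rho$ becomes
\be
\label{friedmann}
12(1+\epsilon)^2H^2=\R+\frac{3\rho}{F}\,.
\ee
We shall use the variables
\be
\label{omega}
s\equiv\ln\frac{b_0}{b}=x+\ln\frac{\phi_0}{\phi}\,,\qquad
\omega\equiv\frac{\tilde\rho+\tilde p}{\tilde\rho}=\frac{\rho}{3F\hat H^2}=\frac{4r}{1+3r}\in(0,1]\,.
\ee
In GR they reduce to $\ln(1+z)$ and $\Omega_m(z)$. The definitions and the conservation of the fluid give
\be
\label{rates}
\frac{\dd\ln\phi}{\dd s}=-3c_s^2\,,\quad
\frac{\dd\ln\tilde\rho}{\dd s}=3\omega\,,\quad
\frac{\dd\ln\HH}{\dd s}=\frac{3\omega}{2}-1\,,\quad
\frac{\dd\ln\omega}{\dd s}=3(1+c_s^2-\omega)\,.
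\ee

Two consequences of these relations will be needed. First, the last fraction in Eq.~(\ref{eps}) is smaller than one, however large $|f''|$ may be. Every admissible solution therefore obeys
\be
\label{ceiling}
\epsilon<\frac{3r}{2}\,,\qquad\mbox{or equivalently}\qquad c_s^2<\frac{\omega}{8-3\omega}\leq\frac15\,.
\ee

Second, this is the only obstruction to prescribing $\epsilon>-1$. Choose a continuous $\epsilon(x)$ and the constants $F_0$, $\rho_0$ and $H_0$. Then $F$ follows from the definition of $\epsilon$, and $\R_0$ from Eq.~(\ref{friedmann}). Set
\be
\label{inverse}
\R=F\left(\frac{\R_0}{F_0}+\int_{\rho_0}^{\rho}\frac{\dd\rho}{F^2}\right),\qquad f=\tfrac12(\rho+F\R)\,.
\ee
Differentiation gives $F\,\dd\R/\dd\rho=1-2\epsilon/(3r)$ and $\dd f=F\,\dd\R$. As long as $0<r\leq1$ and $-1<\epsilon<3r/2$, Eq.~(\ref{inverse}) defines a single-valued $C^2$ function $f(\R)$ together with an admissible solution.

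\subsection{The cosmographic constraints}

Since $3\hat H^2=F\tilde\rho$ and $\dd s=(1+\epsilon)\dd x$, we have $\dd\ln\hat H/\dd x=\frac32\omega(1+\epsilon)-\epsilon$. With Eq.~(\ref{qj}) this yields
\be
\label{tower}
\frac{\dd\epsilon}{\dd x}+(1+\epsilon)(1+q+\epsilon)=\frac{\rho}{2FH^2}\,.
\ee
At $z=0$ this is the first-order constraint considered in \cite{TPM}, in closed form. For smooth $f$, the higher constraints are its successive derivatives at $x=0$.

The $m$-th constraint contains $\dd^m\epsilon/\dd x^m$ with unit coefficient, and otherwise only lower derivatives of $\epsilon$. Fix $H_0$, $\Omega_{m,0}\in(0,1)$ and any finite list $q_0,j_0,\dots$. Take a small $\epsilon_0>0$ and $F_0=1+\epsilon_0$, and solve the constraints in turn for the derivatives of $\epsilon$ at $x=0$. There is a smooth function $0\leq\epsilon\leq2\epsilon_0$ with these derivatives that vanishes outside an arbitrarily short interval. On that interval $r$ is close to $\Omega_{m,0}/(4-3\Omega_{m,0})\in(0,1)$, and beyond it $F$ and $V$ are constant. Equation~(\ref{inverse}) then gives a stable admissible solution. Thus any finite set of kinematic parameters is reproduced by a stable theory with $F$ arbitrarily close to one. To constrain the whole class we must go to finite redshift.

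\subsection{A sharp limit for stable theories}
\label{sec:sharp}

Consider a stable admissible solution with $F\geq1$. The latter condition holds for any concave $f$ such that $F\to1$ at high curvature, which is the normalisation assumed when $\Omega_{m,0}$ is inferred from the early universe. Stability gives $\epsilon\geq0$, and Eq.~(\ref{dtrace}) gives $\dd\R/\dd\rho\leq1$. Hence, by Eq.~(\ref{friedmann}),
\be
\label{step1}
12H^2\leq\R_0+3\rho_0+4(\rho-\rho_0)\,.
\ee
To bound $\R_0$, we insert the inequality (\ref{ceiling}) in Eq.~(\ref{friedmann}) at $z=0$:
\be
H_0^2>G(\R_0,\rho_0/F_0)\,,\qquad G(A,B)\equiv\frac{A^2(A+3B)}{3(2A+3B)^2}\,.
\ee
For positive arguments $G$ increases with $A$, from zero to infinity, and decreases with $B$. It follows that $G(\R_0,\rho_0)<H_0^2$, and so $\R_0<\R_*$, where $G(\R_*,\rho_0)=H_0^2$. In terms of $\epsilon_*\equiv3\rho_0/(2\R_*)$, the last equation reads $\R_*+3\rho_0=12(1+\epsilon_*)^2H_0^2$, or
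\be
\label{cubic}
8\epsilon_*(1+\epsilon_*)^2=3\Omega_{m,0}(1+2\epsilon_*)\,.
\ee
Equation~(\ref{step1}) now gives $H^2/H_0^2<(1+\epsilon_*)^2+\Omega_{m,0}[(1+z)^3-1]$.

This cannot be improved. Let $0<\Omega_{m,0}\leq1$, so that $\epsilon_*<3/2$, and take $\epsilon_0$ slightly below $\epsilon_*$. In Eq.~(\ref{inverse}) use $\epsilon=\epsilon_0(1-x/d)$ for $x\leq d$, with $\epsilon=0$ and $F=1$ for $x\geq d$. As $d\to0$, the curvature on $[0,d]$ tends to $12(1+\epsilon_0)^2H_0^2-3\rho_0$, which is slightly below $\R_*$. Therefore $r<1$ and $3r/2>\epsilon_*>\epsilon$ on $[0,d]$ for small $d$, and the solution is stable and admissible. For every $z>0$ its $H^2/H_0^2$ tends to $(1+\epsilon_0)^2+\Omega_{m,0}[(1+z)^3-1]$. Letting $\epsilon_0\to\epsilon_*$, we arrive at the following statement.

\begin{result}
\label{res1}
Let $0<\Omega_{m,0}\leq1$, and let $\epsilon_*$ be the positive root of Eq.~(\ref{cubic}). Every stable admissible solution with $F\geq1$ satisfies
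\be
\label{bound1}
\frac{\dot z}{H_0}>1+z-\sqrt{(1+\epsilon_*)^2+\Omega_{m,0}\left[(1+z)^3-1\right]}\,.
\ee
For each $0<z\leq z_i$, the right-hand side is the infimum over these solutions.
\end{result}

For $\Omega_{m,0}=0.315$ \cite{Planck2018} one finds $\epsilon_*\simeq0.1168$. The drift is then positive for $0.24\leq z\leq1.79$ in all such theories. At $z=1$ it exceeds $0.14H_0$, to be compared with $0.21H_0$ in $\Lambda$CDM. Unlike the constraint of \cite{TPM}, this limit requires neither a form for $f$ nor a value of $q_0$.

\section{Constraints from the growth of structure}
\label{sec:growth}

From now on we drop the assumptions of stability and $F\geq1$.

\subsection{A sum rule for the transfer function}

In this section a prime denotes a derivative with respect to the conformal time $\eta$, which runs from $\eta_i$ (at $z_i$) to $\eta_0$. Note that $\dd s=-\HH\,\dd\eta$. For a barotropic fluid in flat GR, the comoving density contrast $\Delta$, the velocity $U$ and the potential $\Psi$ of a linear mode obey, for all wavenumbers $k$ \cite{Kodama1984},
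\be
\Delta'=3(\omega-1)\HH\Delta-\omega kU\,,\quad
U'+\HH U=k\Psi+kc_s^2\Delta/\omega\,,\quad
k^2\Psi=-\tfrac32\HH^2\Delta\,.
\ee
Let $\delta\equiv\Delta/\omega$ and $\vartheta\equiv-kU$. The quantity $\delta$ is $1+\epsilon$ times the comoving density contrast of the dust. With Eq.~(\ref{rates}),
\be
\label{pert}
\delta'=3c_s^2\HH\delta+\vartheta\,,\qquad
\vartheta'+\HH\vartheta=\left(\tfrac32\omega\HH^2-c_s^2k^2\right)\delta\,.
\ee
We factor out the initial amplitude of each mode and take scale-independent data, $\delta=1$ and $\vartheta=v_i\HH$ at $\eta_i$, with $0\leq v_i\leq3/2$. The growing mode of a standard matter era has $v_i=1$.

Let $D$ be the solution $\delta$ for $k=0$, and let $v\equiv\vartheta/(\HH D)$ for this solution. Then
\be
\label{v}
\frac{D'}{\HH D}=3c_s^2+v\,,\qquad
\frac{v'}{\HH}=-v^2-\left(2+3c_s^2-\tfrac32\omega\right)v+\tfrac32\omega\,.
\ee
The right-hand side of the second equation is positive at $v=0$ and negative for large $v$. Hence $v$ remains finite and non-negative, and $D>0$. Define $T\equiv\delta/D$, $p\equiv aD^2$ and $\lambda\equiv k^2$. Using $a'/a=(1-3c_s^2)\HH$ in Eq.~(\ref{pert}), we obtain
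\be
\label{string}
(pT')'=-\lambda c_s^2\,p\,T\,,\qquad T(\eta_i)=1\,,\quad T'(\eta_i)=0\,.
\ee
This is the equation of a string with mass density $c_s^2p$. We write $T_0(k)$ for $T$ at $\eta_0$. It is the transfer function of the dust from $z_i$ to the present, normalised to $T_0(0)=1$. In $\Lambda$CDM, $T_0\equiv1$.

As in the cosmographic method, the constraint will follow from two different expansions of one observable.

\paragraph*{A spectral expansion.}
Iteration of the integral form of Eq.~(\ref{string}) shows that $T_0$ is entire in $\lambda$, with $|T_0|\leq\cosh(C|\lambda|^{1/2})$ for some constant $C$. If $T_0$ vanishes at $\lambda$, multiplication of Eq.~(\ref{string}) by $\overline T$ and integration give
\be
\label{real}
\int_{\eta_i}^{\eta_0}p|T'|^2\dd\eta=\lambda\int_{\eta_i}^{\eta_0}c_s^2\,p|T|^2\dd\eta\,.
\ee
The left-hand side is positive, because $T$ goes from $1$ to $0$. The integral on the right is real. All the zeros $\lambda_j$ are therefore real, whatever the sign of $c_s^2$. Hadamard's theorem for entire functions of order less than one gives
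\be
\label{product}
T_0=\prod_j\left(1-\frac{\lambda}{\lambda_j}\right),\qquad
-\ln T_0=\lambda\sum_j\frac1{\lambda_j}+\frac{\lambda^2}{2}\sum_j\frac1{\lambda_j^2}+{\cal O}(\lambda^3)\,,
\ee
where the product converges absolutely and may be empty. In particular $\dd^2\ln|T_0|/\dd\lambda^2=-\sum_j(\lambda-\lambda_j)^{-2}\leq0$. We define a length $\ell\geq0$ by $\ell^4\equiv\sum_j\lambda_j^{-2}$.

This length can be bounded without truncating the series. Suppose that $T_0>0$ on $[0,k]$, so that $t_j\equiv k^2/\lambda_j<1$ for all $j$. Then
\be
\label{gamma}
\gamma\equiv\frac{T_0(k/\sqrt2)^2}{T_0(0)\,T_0(k)}-1
=\prod_j\left[1+\frac{t_j^2}{4(1-t_j)}\right]-1
\geq\frac{k^4\ell^4}{4(1+k^2\ell^2)}\,,
\ee
since $\sum_jt_j^2=k^4\ell^4$ and consequently $|t_j|\leq k^2\ell^2$.

\paragraph*{A dynamical expansion.}
For small $\lambda$, the function $Q\equiv-pT'/(\lambda T)$ vanishes at $\eta_i$ and obeys $Q'=c_s^2p+\lambda Q^2/p$. Let
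\be
M(\eta)\equiv\int_{\eta_i}^{\eta}c_s^2\,p\,\dd\bar\eta\,,\qquad
K(\eta)\equiv p(\eta)\int_\eta^{\eta_0}\frac{\dd\bar\eta}{p}\,.
\ee
Then $Q=M+\lambda\int_{\eta_i}^\eta(M^2/p)\,\dd\bar\eta+{\cal O}(\lambda^2)$. Substituting in $-\ln T_0=\lambda\int(Q/p)\,\dd\eta$ and exchanging the order of integration,
\be
\label{dynamical}
-\ln T_0=\lambda\int_{\eta_i}^{\eta_0}c_s^2K\,\dd\eta+\lambda^2\int_{\eta_i}^{\eta_0}\frac{M^2}{p^2}K\,\dd\eta+{\cal O}(\lambda^3)\,.
\ee
The second integrand has a simple meaning. Define $\zeta\equiv3\HH M/p$, $\bar\phi\equiv\phi(1-\zeta)$ and $\nu\equiv2v+\frac32\omega>0$. Equations~(\ref{rates}) and (\ref{v}) give $p'/p=(1+3c_s^2+2v)\HH$, and then
\be
\label{zeta}
\frac{\zeta'}{\HH}=3c_s^2(1-\zeta)-\nu\zeta\,,\qquad
\frac{\bar\phi'}{\HH}=\nu(\phi-\bar\phi)\,,\qquad\zeta(\eta_i)=0\,.
\ee
Thus $\bar\phi$ is a weighted average of $\sqrt F$ over the past, and $\zeta$ is the fractional departure of $\sqrt F$ from that average. Moreover $\zeta\equiv0$ if and only if $c_s^2\equiv0$. The comparison of Eqs.~(\ref{product}) and (\ref{dynamical}), together with Eq.~(\ref{gamma}), proves the following.

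\begin{result}
\label{res2}
For every admissible solution, $\ln|T_0|$ is a concave function of $k^2$ on each interval free of zeros, and
\be
\label{sumrule}
\sum_j\frac1{\lambda_j}=\int_{\eta_i}^{\eta_0}c_s^2K\,\dd\eta\,,\qquad
\ell^4=\frac29\int_{\eta_i}^{\eta_0}\frac{\zeta^2}{\HH^2}\,K\,\dd\eta\,.
\ee
The $k^4$ term of $\ln T_0$ is $-\ell^4k^4/2$. It vanishes if and only if $f$ is an affine function on the range of curvatures traversed. If $T_0>0$ on $[0,k]$, then $\gamma\geq0$ and
\be
\label{ell}
k^2\ell^2\leq2\gamma+2\sqrt{\gamma+\gamma^2}\,.
\ee
\end{result}

In the first sum rule, epochs with opposite signs of $f''$ can cancel. In the second they cannot. Note also that $\gamma$ is unchanged if $T_0$ is multiplied by a constant, such as a linear bias, or by a Gaussian in $k$. The condition $\gamma\leq1/8$ gives simply $\ell\leq1/k$.

\subsection{Limits on the redshift drift}
\label{sec:limits}

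We now show that a small $\ell$ forces the background to be close to $\Lambda$CDM. The weight in Eq.~(\ref{sumrule}) depends on the unknown theory, and to control it we add one hypothesis:
\be
\label{floor}
c_s^2\geq-\tfrac13\,.
\ee
By Eq.~(\ref{cs}), this says that $F$ does not decrease faster than $1/a$. It holds for all stable theories, and it allows negative values of $c_s^2$ four orders of magnitude larger than the limits quoted in Section~\ref{intro}. The relevant small parameter is $L\equiv\ell\hat H_0$. We take $L>0$, since for $L=0$ the function $F$ is constant and the bounds below are trivial.

\paragraph*{The weight.}
At $v=3/2$, the right-hand side of the equation for $v$ in (\ref{v}) equals $-\frac{21}{4}-\frac92c_s^2+\frac{15}{4}\omega\leq0$. Hence $v\leq3/2$ at all times. With Eq.~(\ref{ceiling}), this gives $\nu\leq9/2$ and $p'/p\leq5\HH$. Equation~(\ref{rates}) gives $\HH\leq\hat H_0e^{s/2}$. Therefore
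\be
\label{K}
K\geq\frac1{\hat H_0}\int_0^se^{-5(s-\bar s)}e^{-\bar s/2}\,\dd\bar s
=\frac{2e^{-s/2}}{9\hat H_0}\left(1-e^{-9s/2}\right),
\ee
and the second sum rule implies
\be
\label{L2}
\int_0^{s_i}W\zeta^2\,\dd s\leq\frac{81}{4}L^4\,,\qquad W(s)\equiv e^{-2s}\left(1-e^{-9s/2}\right),
\ee
where $s_i$ is the value of $s$ at $z_i$. From $\sinh(9s/4)\geq9s/4$ we also have
\be
\label{W}
W(s)\geq\tfrac92\,s\,e^{-17s/4}\,,\qquad\frac1{W(s)}\leq e^{2s}+\frac{2}{9s}\,.
\ee

\paragraph*{A uniform bound.}
Fix $0<s_1<s_2\leq s_i$ and suppose that $Le^{s_2/2}\leq1/200$. Since $|3c_s^2|\leq1$, Eq.~(\ref{zeta}) gives $|\dd\zeta/\dd s|\leq1.1+0.45<8/5$ wherever $|\zeta|\leq1/10$. Assume that $|\zeta(s)|\geq\sigma\equiv4Le^{s/2}$ at some $s\leq s_2$, and note that $\sigma\leq1/50$. Then $|\zeta(s+t)|\geq\sigma-8t/5$ for $0\leq t\leq5\sigma/8$. This range does not extend beyond $s_i$, because $\zeta(s_i)=0$. On it, $W(s+t)\geq e^{-2s}W(t)\geq\frac{27}{8}te^{-2s}$. Hence
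\be
\int_0^{s_i}W\zeta^2\,\dd s\geq\frac{27}{8}\cdot\frac{25}{768}\,\sigma^4e^{-2s}=\frac{225}{8}L^4\,,
\ee
which contradicts Eq.~(\ref{L2}). We conclude that, for $0\leq s\leq s_2$,
\be
\label{sup}
|\zeta|\leq4Le^{s/2}\leq0.02\,,\qquad
\left|\frac{\dd\ln\bar\phi}{\dd s}\right|=\frac{\nu|\zeta|}{1-\zeta}\leq4.6\,|\zeta|\,.
\ee
Integrating, and using $\ln\phi=\ln\bar\phi-\ln(1-\zeta)$ with $|\ln(1-\zeta)|\leq|\zeta|/0.98$, we find
\be
\label{uniform}
|s-\ln(1+z)|=\tfrac12\left|\ln(F/F_0)\right|\leq\left(41e^{s/2}-32\right)L\,.
\ee

\paragraph*{A bound in the mean.}
By the Cauchy--Schwarz inequality and Eqs.~(\ref{L2}) and (\ref{W}),
\be
\label{N}
Z\equiv\int_{s_1}^{s_2}|\zeta|\,\dd s\leq\frac92NL^2\,,\qquad
N^2\equiv\frac{e^{2s_2}-e^{2s_1}}{2}+\frac29\ln\frac{s_2}{s_1}\,.
\ee
Equation~(\ref{sup}) shows in addition that $Z\leq0.04$. Let $\phi_*$ be the geometric mean of the largest and smallest values of $\bar\phi$ on $[s_1,s_2]$. Then $|\ln(\bar\phi/\phi_*)|\leq2.3Z$ there, so that $|\bar\phi/\phi_*-1|\leq2.41Z$. It follows that $|\ln(\phi/\phi_*)|\leq0.113$ and $|\phi/\phi_*-1|\leq(2.41Z+|\zeta|)/0.98$. Integration gives
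\be
\label{Xi}
\int_{s_1}^{s_2}\left|\frac{\phi}{\phi_*}-1\right|\dd s\leq\Xi\,,\qquad
\Xi\equiv\left[5+12(s_2-s_1)\right]NL^2\,.
\ee

\paragraph*{Comparison with $\Lambda$CDM.}
Let $y\equiv\phi_*/b=(1+z)\phi_*/\phi$, so that $\dd\ln y=\dd s$. Let $E\equiv\dd y/\dd\chi=y\HH$. Since $E^2=\phi_*^2\tilde\rho/3$,
\be
\frac{\dd E^2}{\dd s}=3\omega E^2=\frac{\rho_0y^3}{\phi_*\phi}\,.
\ee
We compare $E$ with the expansion rate of the flat $\Lambda$CDM model
\be
\label{HL}
H_\Lambda^2(y)\equiv E^2(s_1)+\frac{\rho_0}{3\phi_*^2}\left[y^3-y^3(s_1)\right],
\ee
whose argument plays the role of $1+z$. We have $\dd(H_\Lambda^2-E^2)/\dd s=3\omega E^2(\phi/\phi_*-1)$. Because $E$ increases with $s$ and $\omega\leq1$, Eq.~(\ref{Xi}) gives $|H_\Lambda^2(y)/E^2-1|\leq3\Xi$ on $[s_1,s_2]$.

It remains to pass from $y$ to the observed redshift. Put $u=\ln y$ and $\theta=x-u=\ln(\phi/\phi_*)$, and suppose that $\Xi\leq0.01$. Let $w$ be a Lipschitz window whose support lies in the ranges of both $x$ and $u$ over $[s_1,s_2]$. From $\dd\chi=e^x\dd x/H=e^u\dd u/E$,
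\be
\label{window}
\int w(x)\left[\frac{H_\Lambda(e^x)}{H}-1\right]\dd x=\int\left[w(x)BC-w(u)\right]\dd u\,,
\ee
where $B\equiv e^{-x}H_\Lambda(e^x)/[e^{-u}H_\Lambda(e^u)]$ and $C\equiv H_\Lambda(e^u)/E$. We already know that $|C-1|\leq1.52\,\Xi$. The matter fraction of the model (\ref{HL}) is $\omega e^\theta/C^2<4/3$ over the range of $u$, so $\ln[e^{-u}H_\Lambda(e^u)]$ has slope between $-1$ and $1$ there. Since $|\theta|\leq0.113$, we get $|B-1|\leq e^{|\theta|}-1\leq1.12|e^\theta-1|$ wherever $w(x)\neq0$, and also $|\theta|\leq1.06|e^\theta-1|$. The integrand on the right of Eq.~(\ref{window}) can be written as
\be
w(x)(B-1)C+[w(x)-w(u)]C+w(u)(C-1)\,.
\ee
By Eq.~(\ref{Xi}), the three terms contribute at most $1.14\,\Xi\sup|w|$, $1.08\,\Xi\sup|\dd w/\dd x|$ and $1.52\,\Xi\int|w|\,\dd x$. We have thus proved our main result.

\begin{result}
\label{res3}
Consider any admissible solution with $c_s^2\geq-1/3$, and any $0<s_1<s_2\leq s_i$ with $Le^{s_2/2}\leq1/200$. Then $F$ obeys Eqs.~(\ref{uniform}) and (\ref{Xi}). There is a flat $\Lambda$CDM model with expansion rate $H_\Lambda$, and an increasing function $y(\chi)$, such that on $[s_1,s_2]$
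\be
\label{hubble}
\int\left|\frac{1+z}{y}-1\right|\dd\ln y\leq\Xi\,,\qquad
\left|\frac{H_\Lambda^2(y)}{(\dd y/\dd\chi)^2}-1\right|\leq3\Xi\,.
\ee
If $\Xi\leq0.01$, then for every window $w$ as above the drift satisfies
\be
\label{main}
\left|\int w\left[\frac{H_\Lambda(e^x)}{(1+z)H_0-\dot z}-1\right]\dd x\right|
\leq\frac85\,\Xi\left(\sup|w|+\sup\left|\frac{\dd w}{\dd x}\right|+\int|w|\,\dd x\right).
\ee
The ratio $\Xi/L^2$ depends only on $s_1$ and $s_2$.
\end{result}

The power $L^2$ in Eq.~(\ref{Xi}) is optimal. Indeed, multiply a fixed profile $\epsilon(x)$, not identically zero on the interval, by a small factor $t$. Then $\zeta$ and $L^2$ are ${\cal O}(t)$, while the left-hand side of Eq.~(\ref{Xi}) is at least of order $t$ for any $\phi_*$. The averaging in Eq.~(\ref{main}) is also unavoidable. By Eq.~(\ref{inverse}), a bump in $\epsilon$ of fixed height and shrinking width changes $H$ by a fixed factor at its centre, while $T_0\to1$ on any bounded range of $k$. For the same reason, Result~\ref{res1} remains optimal when growth data on such a range are taken into account.

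To see the size of these limits, suppose that $T_0>0$ up to $k=0.2\,h\,{\rm Mpc}^{-1}$ and that $\gamma\leq1/8$ at this wavenumber. This is the case if $T_0$ stays within $3\%$ of unity. (The tolerance is an illustration, not the outcome of a fit.) Then $\ell\leq5\,h^{-1}{\rm Mpc}$. Suppose also that $\rho_0/(3F_0H_0^2)\leq0.4$. If $\epsilon_0>0$, Eqs.~(\ref{omega}) and (\ref{ceiling}) give $8\epsilon_0(1+\epsilon_0)^2<1.2(1+2\epsilon_0)$, so in any case $\epsilon_0<0.15$ and $L<2\times10^{-3}$. Take $s_1=0.01$ and $s_2=1.4$. By Eq.~(\ref{uniform}) and $\dd x/\dd s\leq2$, this interval contains $0.03\leq z\leq2.6$. We find $N<2.97$ and
\be
\Xi<65L^2<2.6\times10^{-4}\,.
\ee
Whatever the form of $f$, the Hubble diagram is then that of a $\Lambda$CDM model to a few parts in $10^4$, in the sense of Eq.~(\ref{hubble}).

\subsection{Constraints on particular $f(\R)$-models}

We return to the two families of \cite{TPM}. In both, $c_s^2$ has a fixed sign, which by Eq.~(\ref{real}) is shared by all the $\lambda_j$. The first sum rule is then enough. Equation~(\ref{product}) gives $T_0\leq\exp(-k^2\sum_j\lambda_j^{-1})$ below the first zero if $c_s^2\geq0$, and $T_0\geq1+k^2\sum_j|\lambda_j|^{-1}$ if $c_s^2\leq0$. With the $3\%$ tolerance above and Eq.~(\ref{K}),
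\be
\label{first}
\frac29\int_0^{s_i}|c_s^2|\left(e^{-s}-e^{-11s/2}\right)\dd s\leq0.031\,\frac{\hat H_0^2}{k^2}\,.
\ee

\subsubsection{Power law gravity: $f(\R)=\R-\beta/\R^n$}

Here $-\R^2f''=nV$, and Eqs.~(\ref{dtrace}), (\ref{eps}) and (\ref{cs}) give exactly
\be
\label{csn}
c_s^2=\frac{n\,r(1-r)}{4+n(1-r)(2+3r)}\,.
\ee
We evaluate Eq.~(\ref{first}) to first order in $n$, so that $s=x$ and $r/(1-r)=\Omega_{m,0}(1+z)^3/[4(1-\Omega_{m,0})]$. For $\Omega_{m,0}=0.315$ one has $|c_s^2|\geq0.023|n|$ on $0\leq s\leq1.4$, and the left-hand side of Eq.~(\ref{first}) exceeds $2.9\times10^{-3}|n|$. Hence $|n|\lesssim3\times10^{-5}$. This is three orders of magnitude below the background limits discussed in \cite{TPM}. It is in line with the numerical fits of \cite{Koivisto2006b,Li2007}, which remain the more precise for this family.

\subsubsection{Logarithmic gravity: $f(\R)=\R+\alpha\ln\R-\beta$}

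Now $-\R^2f''=\alpha$, so Eq.~(\ref{csn}) holds with $n$ replaced by $\alpha/V$. To first order in $\alpha$ we may set $V=\beta=6(1-\Omega_{m,0})H_0^2$. The same tolerance gives $|\alpha|\lesssim1.3\times10^{-4}H_0^2$, whereas the background fits collected in \cite{TPM} allow $|\alpha|$ of order $H_0^2$.

\section{Conclusion}
\label{sec:conclusion}

The Taylor coefficients of the redshift drift constrain a Palatini theory only after the form of $f$ has been chosen. We have obtained constraints at finite redshift that need no such choice. The requirement that $f$ be a regular function of the curvature places a ceiling on the effective sound speed. For stable theories, this leads to the optimal limit (\ref{bound1}) in terms of $H_0$ and $\Omega_{m,0}$ alone. For theories with either sign of $f''$, the $k^4$ term of $\ln T_0$ measures the variation of $F$ through a positive integrand. Under the condition (\ref{floor}), it confines the averaged drift to within ${\cal O}(\ell^2H_0^2)$ of a $\Lambda$CDM model. A Lagrangian designed so that damping and amplification compensate each other cannot escape this limit.

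All these statements refer to a flat universe filled with a single pressureless fluid. Those on growth also assume linear perturbations with scale-independent initial growth rate. They do not cover dark matter with intrinsic stresses, which can offset the effective sound speed \cite{Koivisto2007}, and we have not made a statistical analysis of survey data. Within this setting there are two tests that involve no parameter of $f$. A drift below the curve (\ref{bound1}) would exclude every stable theory with $F\geq1$, and a positive transfer function with $\gamma<0$ would exclude every admissible one.

\end{document}
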